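\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\SL}{\operatorname{SL}_2(\ZZ)}
\newcommand{\TMF}{\operatorname{TMF}}
\newcommand{\mT}{\mathcal T}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lq}{(\!(q)\!)}
\newcommand{\hp}{\tfrac{p_1}{2}}

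\title[An obstruction to lifting generalized Moonshine]{A supersingular obstruction to lifting generalized Moonshine to equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on Norton's conjecture}
Norton's generalized Moonshine conjecture \cite{Norton}, proved by Carnahan \cite{Carnahan}, attaches a modular function to every commuting pair in the Monster. Its first three conditions can be imposed for any finite group $G$. We write $q=e^{2\pi i\tau}$, and $J=j-744$.

\begin{Def}\label{Norton-Def}
A \emph{Norton system} for $G$ is a family of holomorphic functions $f(g,h;\tau)$ on the upper half plane, indexed by the commuting pairs in $G$, such that:
\begin{enumerate}
\item[(a)] $f(g^ah^c,g^bh^d;\tau)=f\bigl(g,h;\frac{a\tau+b}{c\tau+d}\bigr)$ for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$;
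\item[(b)] for each $g$, the function $f(g,h;\tau)$ is a Laurent series in a root of $q$ whose coefficients, as functions of $h$, are virtual characters of $C_G(g)$;
\item[(c)] $f(g,h;\tau)$ depends only on the conjugacy class of the pair $(g,h)$.
\end{enumerate}
The system is \emph{positive} if the coefficients in (b) are characters of representations. Its \emph{McKay--Thompson series} is $F=f(1,-;\tau)\in R(G)\lq$.
\end{Def}

Norton also allows roots of unity in (a) and projective characters in (b). Such \emph{twisted} systems are governed by a class $\alpha\in H^4(BG;\ZZ)$, the anomaly. His fourth condition, (d), is the genus zero property.

\subsection{Background on integral equivariant elliptic cohomology and statement of results}
Ganter \cite{Ganter} interprets these conditions in topology. Conditions (a) and (c) describe a section of the Freed--Quinn line bundle $\mL^\alpha$ \cite{FQ} on the moduli stack of $G$-bundles over complex elliptic curves. Condition (b) describes a class in twisted equivariant Tate $K$-theory. Thus a Norton system is an elliptic cohomology class over $\CC$ which is integral at the cusps.

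Integral equivariant elliptic cohomology is now available \cite{Lurie,GM}, and one would like to know whether Norton systems are classes there. For the trivial group the answer is no at the primes $2$ and $3$, since $\Delta$ is not a topological modular form \cite{Hopkins}. It is yes at all other primes, by the $q$-expansion principle. When $|G|$ is inverted, equivariant elliptic cohomology is described by functions on commuting pairs \cite{Devoto,HKR}. This leaves the primes $p\geq5$ dividing $|G|$. We show that the answer is no at each of them, for a suitable $p$-group.

Fix a prime $p\geq5$. Call $F\in R(G)\lq$ \emph{elliptic} if it is the $q$-expansion of a class in the $p$-local $\TMF$-cohomology of $BG$. Every equivariant refinement of $\TMF$ maps to this Borel theory, so a Norton system can lift only if its McKay--Thompson series is elliptic. There is a corresponding twisted notion, \emph{$\alpha$-elliptic} (Definition \ref{elliptic-Def}). The weight is zero unless stated otherwise.

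\begin{Thm}\label{main-Thm}
Let $p\geq5$ be a prime, let $N>1$ be a power of $p$, and let $\nu\geq2$. There are a finite $p$-group $G$ and a positive, untwisted Norton system $f$ for $G$, with $f(1,1;\tau)=J+72$, whose McKay--Thompson series $F$ has the following properties.
\begin{enumerate}
\item If $k\in\ZZ$ and $kF$ is elliptic, then $N$ divides $k$.
\item The restriction of $F$ to any subgroup generated by $\nu$ elements is elliptic.
\item There is exactly one $\alpha\in H^4(BG;\ZZ)$ for which $F$ is $\alpha$-elliptic. It has order $N$, although $\mL^\alpha$ is trivial.
\end{enumerate}
\end{Thm}

So the $q$-expansion principle fails in equivariant elliptic cohomology. It cannot be restored by inverting finitely many primes, by a bounded denominator at one prime, or by requiring lifts on subgroups with boundedly many generators. Moreover, twisted elliptic cohomology depends on more than the Freed--Quinn bundle. In the twisted setting, the genus zero property does not help either (Corollary \ref{J-Cor}).

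The obstruction is a congruence among Chern classes. Let $M_w$ be the weight $w$ part of $\Zp[E_4,E_6,\Delta^{-1}]$, let $E_2=1-24q-\cdots$, and let $\CT$ denote the constant term. We apply the additive map
$$\ch_2=\tfrac12(c_1^2-2c_2)\colon R(G)\to H^4(BG;\Zp)$$
to series coefficientwise.

\begin{Thm}\label{congruence-Thm}
Let $G$ be any finite group, let $F\in R(G)\lq$ be $\alpha$-elliptic of weight $w$, and put $Z=\dim F$. Then $Z\in M_w$, and for every $\phi\in M_{-w}$ we have
\begin{equation}\label{congruence-Eqn}
12\,\CT\bigl(\phi\cdot\ch_2F\bigr)=\CT(\phi E_2Z)\cdot\alpha\qquad\text{in }H^4(BG;\Zp).
\end{equation}
Consequently, at least one of the following holds:
\begin{enumerate}
\item the reduction of $Z$ modulo $p$ is divisible by the Hasse invariant, that is, it vanishes at every supersingular curve;
\item the $p$-part of $\alpha$ is determined by $F$, and it lies in $\ch_2R(G)\otimes\Zp$.
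\end{enumerate}
\end{Thm}

In Section \ref{Witten-Sec} this gives a divisibility theorem, at every prime $p\geq5$, for the Witten genera of the manifolds in Ando's conjecture \cite{Ganter}.

\subsection{Relation to earlier work}
The idea behind \eqref{congruence-Eqn} is not new. With rational coefficients it is the Schellekens--Warner derivation of Green--Schwarz factorization from modular invariance \cite{SW}. Its refinement to torsion classes, in the degree relevant to heterotic strings, is contained in the work of Tachikawa and Yamashita \cite{TY}. We include a short proof in the form we need. The new point is that the congruence is independent of Norton's conditions.

Our groups are built by the method of Bogomolov \cite{Bogomolov} and Peyre \cite{Peyre}, who used central extensions with few commuting pairs to produce unramified cohomology. Freed and Vafa \cite{FV} discussed orbifold anomalies beyond genus one, and Mignard and Schauenburg \cite{MS} showed that modular data need not determine a twisted Drinfeld double. Kriz \cite{Kriz} found groups with odd Morava $K$-theory. That is a different failure of character theory at height two; here the issue is the image of the character map.

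We do not settle the conjecture that every holomorphic vertex operator algebra defines an elliptic class \cite{LP,Zhang}. Theorem \ref{main-Thm} shows that its equivariant form has content at every prime, and that it cannot be deduced from conditions (a)--(c).

\section{Elliptic McKay--Thompson series}

\subsection{$q$-expansions and Thom classes}
Put $\mT=\TMF_{(p)}$ and $\mK=K\lq_{(p)}$. We have $\pi_{2w}\mT=M_w$, and the odd homotopy groups of $\mT$ vanish. Evaluation at the Tate curve is a map of ring spectra $\ev\colon\mT\to\mK$ which induces the $q$-expansion on homotopy groups \cite{AHS,HL}. We suppress powers of the Bott class.

Let $\xi$ be a virtual spin bundle of rank $2r$ over a space $Y$, with ordinary Thom class $\iota_\xi$. Define $\Theta(\xi)\in\mK^{2r}(Y^\xi)$ as the Atiyah--Bott--Shapiro Thom class multiplied by $\bigotimes_{n\geq1}\Lambda_{-q^n}(\xi_\CC-\CC^{2r})$. It is multiplicative in $\xi$. In terms of the Pontrjagin roots $z_i$,
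\begin{equation}\label{Thom-Eqn}
\ch\Theta(\xi)=\iota_\xi\prod_i\frac{\sigma(z_i)}{z_i}=\iota_\xi\Bigl(1+\frac{E_2}{12}\,\hp(\xi)+\cdots\Bigr),
\end{equation}
where
$$\sigma(z)=(e^{z/2}-e^{-z/2})\prod_{n\geq1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}=z+\frac{E_2}{24}z^3+\cdots.$$
We use the string orientation \cite{AHR} in the following form: if $\hp(\xi)=0$, then $\xi$ has a Thom class in $\mT^{2r}(Y^\xi)$ whose image under $\ev$ is $\Theta(\xi)$.

\begin{Def}\label{elliptic-Def}
A series $F\in R(G)\lq$ is \emph{elliptic of weight $w$} if its class in $\mK^0(BG)$ comes from $\mT^{-2w}(BG)$.

Let $\alpha\in H^4(BG;\ZZ)$. We call $F$ \emph{$\alpha$-elliptic of weight $w$} if $F\cdot\Theta(\xi)$ comes from $\mT^{2r-2w}(Y^\xi)$ whenever $Y$ is a finite complex over $BG$ and $\xi$ is a virtual spin bundle of rank $2r$ on $Y$ with $\hp(\xi)=-\alpha|_Y$.
\end{Def}

Elliptic series are $0$-elliptic, by the string orientation. Twisted $\TMF$ in the sense of \cite{ABG} is computed over such a complex $Y$ by the Thom spectrum $Y^\xi$. The definition retains only this property, which makes our negative statements stronger.

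\subsection{Complexes of dimension four}
\begin{Lem}\label{split-Lem}
Let $S$ be a finite spectrum with cells in dimensions $0,\dots,4$, and let $h$ be a $p$-local ring spectrum with torsion free homotopy groups. There is an isomorphism
$$\theta_h\colon\bigoplus_iH^i(S;\Zp)\otimes\pi_{i-n}h\longrightarrow h^n(S),$$
natural in $S$ and $h$ and compatible with cup products.
\end{Lem}

\begin{proof}
The first $p$-torsion in the stable stems is in degree $2p-3\geq7$. Hence the Hurewicz map from the $p$-local stable cohomotopy of $S$ to $H^i(S;\Zp)$ is bijective for all $i\geq0$. Its inverse, followed by the unit of $h$, defines $\theta_h$.

Since $\pi_*h$ is flat, the Atiyah--Hirzebruch spectral sequence has $E_2$-term $H^*(S;\Zp)\otimes\pi_*h$. The classes just constructed show that it collapses, and that $\theta_h$ is bijective on associated graded groups.
\end{proof}

If $H^*(S;\Zp)$ is torsion free, then $\theta_\mK^{-1}$ is the Chern character, because the Chern character of a cohomotopy class is its Hurewicz image. A complex vector bundle over a four-dimensional complex $Y$ is pulled back from the $4$-skeleton of some $BU(n)$, which has only even cells. By naturality, $\theta_\mK^{-1}=\dim+c_1+\ch_2$ on $K^0(Y)$, even if $H^*(Y)$ has torsion.

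\subsection{The congruence}
Write an even integer as $k=12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$, and put $\ell(k)=\ell$. Then $M_k=\Delta^\ell E_{k'}\Zp[j]$, where $E_0=1$. It has a basis of forms $q^n+O(q^{n+1})$, one for each $n\leq\ell(k)$. In particular the $q$-expansion is injective on $M_k/p$, and an element of $M_k\otimes\QQ$ with $p$-integral coefficients lies in $M_k$.

We note that $\ell(k)+\ell(2-k)=-1$. Also, $\CT$ vanishes on $M_2$, by the residue theorem.

\begin{Lem}\label{Hasse-Lem}
Let $Z\in M_w$, and assume $\CT(\phi E_2Z)\equiv0\pmod p$ for all $\phi\in M_{-w}$. Then $E_{p-1}$ divides $Z$ in $\FF_p[E_4,E_6,\Delta^{-1}]$.
\end{Lem}

\begin{proof}
We may assume that $w$ is even. Choose $g\in M_{w+2}$ such that $E_2Z-g=O(q^{\ell(w+2)+1})$. Suppose that this difference is nonzero modulo $p$, with leading exponent $n$. Then $-n\leq\ell(-w)$, so some $\phi\in M_{-w}$ starts with $q^{-n}$. Since $\CT(\phi g)=0$, we find that $\CT(\phi E_2Z)$ is a unit, contrary to the assumption. Therefore $E_2Z\equiv g$.

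Now $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$ as $q$-series, and $E_{p-1}$ and $E_{p+1}$ are coprime in $\FF_p[E_4,E_6]$ \cite{SwD}. The forms $E_{p+1}Z$ and $E_{p-1}g$ have the same weight and the same $q$-expansion modulo $p$. They are thus equal modulo $p$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruence-Thm}]
Let $Y$ be a finite $4$-skeleton of $BG$. The restriction $H^4(BG;\Zp)\to H^4(Y;\Zp)$ is injective. The class $-\alpha|_Y$ is pulled back from the generator of $H^4(S^4;\ZZ)$. That generator is $\hp$ of a virtual spin bundle of rank zero; let $\xi$ be its pull-back to $Y$.

Formula \eqref{Thom-Eqn} on $S^4$ and naturality give $\theta_\mK^{-1}\Theta(\xi)=\iota_\xi(1-E_2\alpha/12)$. Hence
$$\theta_\mK^{-1}\bigl(F\cdot\Theta(\xi)\bigr)=\iota_\xi\Bigl(Z+c_1F+\bigl(\ch_2F-\tfrac1{12}E_2Z\alpha\bigr)\Bigr).$$
By assumption, $F\cdot\Theta(\xi)$ comes from $\mT^{-2w}(Y^\xi)$. Lemma \ref{split-Lem} then shows that $Z\in M_w$, and that $\ch_2F-\frac1{12}E_2Z\alpha$ is the $q$-expansion of an element of $H^4(Y;\Zp)\otimes M_{w+2}$. After multiplication by $\phi\in M_{-w}$ it has weight two, so its constant term vanishes. This is \eqref{congruence-Eqn}.

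If alternative (1) fails, Lemma \ref{Hasse-Lem} provides a $\phi$ for which $\CT(\phi E_2Z)$ is a unit. We can then solve \eqref{congruence-Eqn} for $\alpha$, which gives (2).
\end{proof}

\begin{Cor}\label{normalized-Cor}
If $F$ is $\alpha$-elliptic, has constant term zero, and satisfies $\dim F=J$, then the $p$-part of $\alpha$ is zero.
\end{Cor}

\begin{proof}
Take $\phi=1$ in \eqref{congruence-Eqn}, and note that $\CT(E_2J)=-24$.
\end{proof}

Thus a twist for which Monstrous Moonshine is elliptic can involve only the primes $2$ and $3$. This agrees with Johnson-Freyd's theorem that the Moonshine anomaly has order $24$ \cite{JF}.

\section{Groups with few commuting pairs}
Let $N$ and $\nu$ be as in Theorem \ref{main-Thm}. Put $A=\ZZ/N$, $n=6\nu+3$ and $U=A^n$. Let $\delta\colon H^i(-;A)\to H^{i+1}(-;\ZZ)$ be the Bockstein, and let $\beta$ be its reduction modulo $N$. We have
$$H^*(U;A)=\Lambda_A[x_1,\dots,x_n]\otimes A[y_1,\dots,y_n],$$
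where the $x_i$ are the coordinates and $y_i=\beta x_i$. The operation $\beta$ is a derivation. We write $\Lambda^i$ for the degree $i$ part of the exterior factor.

An alternating form $\kappa\colon U\times U\to A$ is a $2$-cocycle. Since $N$ is odd, $\kappa\mapsto[\kappa]$ identifies the alternating forms with $\Lambda^2$. By the Smith normal form, any $\nu$ elements of $U$ lie in a free direct summand of rank $\nu$.

\subsection{The construction}
\begin{Lem}\label{forms-Lem}
There are alternating forms $\kappa_1,\dots,\kappa_m,\omega$ on $U$ and a coordinate $x\in\{x_1,\dots,x_n\}$ such that:
\begin{enumerate}
\item[(a)] the $\kappa_i$ are linearly independent modulo $p$;
\item[(b)] on each free direct summand of rank $\nu$, the $\kappa_i$ span all alternating forms;
\item[(c)] the class $x[\omega]$ has order $N$ in $\Lambda^3/W$, where $W$ is spanned by the $x_l[\kappa_i]$.
\end{enumerate}
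\end{Lem}

\begin{proof}
Call a bivector of $\FF_p^n$ small if it lies in the exterior square of a subspace of dimension $\nu$. It is then a sum of at most $\nu/2$ decomposable bivectors. So there are fewer than $p^{\nu n}$ nonzero small bivectors. Each is annihilated by a proportion $p^{-\nu n}$ of the $\nu n$-tuples of alternating forms. Hence some tuple annihilates none of them.

Choose a basis of the span of this tuple, and lift it to forms $\kappa_1,\dots,\kappa_m$ over $A$, where $m\leq\nu n$. Then (a) holds. Statement (b) holds modulo $p$, and therefore over $A$ by Nakayama's lemma.

The submodule $W$ has at most $\nu n^2$ generators. Since $(n-1)(n-2)=6\nu n+2$, this is less than the rank $\binom n3$ of $\Lambda^3$. By the Smith normal form, there is a surjective linear map $\Lambda^3\to A$ which kills $W$. It takes a unit value on some monomial $x_ax_bx_c$. Let $x=x_a$ and $[\omega]=x_bx_c$.
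\end{proof}

\begin{Cons}
Write $\kappa=(\kappa_1,\dots,\kappa_m)$. Let
$$G=\{(u,v,t)\in U\times A^m\times\ZZ/N^2\mid t\equiv x(u)\bmod N\},$$
with the product
$$(u,v,t)(u',v',t')=\bigl(u+u',\;v+v'+\kappa(u,u'),\;t+t'+N\omega(u,u')\bigr).$$
We denote the first and last coordinates of $g\in G$ by $u_g$ and $t_g$. We abbreviate $x(u_g)$ to $x(g)$ and $\omega(u_g,u_h)$ to $\omega(g,h)$.
\end{Cons}

The group $G$ is a central extension of $U$ by $V\cong A^{m+1}$. Put $y=\delta x$, and use the same letter for its reduction and for its pull-backs. The components of the extension class in $H^2(U;A)$ are
\begin{equation}\label{extension-Eqn}
[\kappa_1],\ \dots,\ [\kappa_m],\ y+[\omega].
\end{equation}
Here $y$ arises as the carry cocycle of $\ZZ/N^2$. The classes \eqref{extension-Eqn} become zero on $G$. From the product formula we also read off
\begin{equation}\label{conj-Eqn}
t_{s^{-1}gs}=t_g+2N\omega(g,s).
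\end{equation}

\begin{Lem}\label{commute-Lem}
If $g$ and $h$ commute, then $u_g\wedge u_h=0$. In particular, $t$ is a homomorphism on every abelian subgroup of $G$.
\end{Lem}

\begin{proof}
If $g$ and $h$ commute, then $2\kappa(u_g,u_h)=0$. Choose a free summand of rank $\nu$ containing $u_g$ and $u_h$. By Lemma \ref{forms-Lem}(b), every alternating form on this summand vanishes on $(u_g,u_h)$. So $u_g\wedge u_h=0$, and hence $\omega(g,h)=0$.
\end{proof}

\subsection{The class $y^2$}
\begin{Prop}\label{order-Prop}
The class $y^2\in H^4(BG;\ZZ)$ has order $N$. It restricts to zero on every subgroup generated by $\nu$ elements.
\end{Prop}

\begin{proof}
We have $y^2=\delta(xy)$, so $Ny^2=0$. Let $H$ be generated by $\nu$ elements. Its image in $U$ lies in a free summand of rank $\nu$, on which $\omega$ is a combination of the $\kappa_i$. Hence $[\omega]$ vanishes on $H$. By \eqref{extension-Eqn}, so does the reduction of $y$, and therefore so does $\delta(xy)$.

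To find the order, we compute the kernel of inflation from $U$ to $G$ on $H^4(-;\ZZ)\cong H^3(-;\QQ/\ZZ)$. In the Lyndon--Hochschild--Serre spectral sequence with coefficients in $\QQ/\ZZ$, this kernel is accounted for by $d_2\colon E_2^{1,1}\to E_2^{3,0}$ and $d_3\colon E_3^{0,2}\to E_3^{3,0}$.

We compare with the multiplicative spectral sequence with coefficients in $A\subset\QQ/\ZZ$. Put $V^*=H^1(V;A)$. The change of coefficients is bijective on the row $E_2^{*,1}=H^*(U;A)\otimes V^*$. It maps $\Lambda^2V^*\subset H^2(V;A)$ isomorphically onto $H^2(V;\QQ/\ZZ)$.

Up to sign, the transgression $k\colon V^*\to H^2(U;A)$ sends a basis to the classes \eqref{extension-Eqn}. It is split injective by Lemma \ref{forms-Lem}(a). On $E_2^{0,2}$ we have
$$d_2(v\wedge v')=k(v)\otimes v'-k(v')\otimes v,$$
and this map is injective. So $E_3^{0,2}=0$, and the kernel of inflation is
$$\delta\bigl(H^1(U;A)\cdot k(V^*)\bigr).$$

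Now suppose that $cy^2=0$ on $G$, where $c\in\ZZ$. Reducing modulo $N$, we obtain $\eta,\eta_i\in\Lambda^1$ with
$$cy^2=\beta\Bigl(\eta\,(y+[\omega])+\sum_i\eta_i[\kappa_i]\Bigr)\qquad\text{in }H^4(U;A).$$
The terms of degree two in the $y_i$ give $cy^2=\beta(\eta)y$, so $\eta=cx$. The terms of degree one give
$$\beta\Bigl(cx[\omega]+\sum_i\eta_i[\kappa_i]\Bigr)=0.$$
The map $\beta$ is injective on $\Lambda^3$: following it by the derivation $y_i\mapsto x_i$, $x_i\mapsto0$ gives multiplication by $3$. Thus $cx[\omega]\in W$, and $N$ divides $c$ by Lemma \ref{forms-Lem}(c).
\end{proof}

We will need the alternating trilinear form
\begin{equation}\label{triple-Eqn}
(x\wedge\omega)(g,h,k)=x(g)\omega(h,k)-x(h)\omega(g,k)+x(k)\omega(g,h).
\end{equation}
It depends only on $u_g\wedge u_h\wedge u_k$. By Lemma \ref{commute-Lem}, it vanishes whenever two of its arguments have conjugates which commute.

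\section{Norton systems from Jacobi forms}

\subsection{The system $f$}
Write $e(z)=e^{2\pi iz}$. Let $L$ be the Niemeier lattice with root system $A_1^{24}$, and fix a root $\rho$. The function
$$\varphi(\tau,z)=\frac1{\Delta(\tau)}\sum_{v\in L}q^{(v,v)/2}\,e\bigl((v,\rho)z\bigr)$$
is a weakly holomorphic Jacobi form of weight $0$ and index $1$ \cite[Thm.~7.1]{EZ}. For $\lambda,\mu\in\QQ$ put
\begin{equation}\label{expansion-Eqn}
\begin{aligned}
\varphi_{\lambda,\mu}(\tau)&=e(\lambda^2\tau+\lambda\mu)\,\varphi(\tau,\lambda\tau+\mu)\\
&=\frac1{\Delta(\tau)}\sum_{v\in L}q^{(v+\lambda\rho,\,v+\lambda\rho)/2}\,e\bigl(\mu((v,\rho)+\lambda)\bigr).
\end{aligned}
\end{equation}
The two transformation laws of $\varphi$ give (compare \cite[\S1]{EZ})
\begin{align}
\varphi_{\lambda,\mu}\Bigl(\frac{a\tau+b}{c\tau+d}\Bigr)&=\varphi_{a\lambda+c\mu,\;b\lambda+d\mu}(\tau),\label{modular-Eqn}\\
\varphi_{\lambda+\lambda',\;\mu+\mu'}&=e(\lambda\mu'-\mu\lambda')\,\varphi_{\lambda,\mu}\qquad(\lambda',\mu'\in\ZZ).\label{shift-Eqn}
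\end{align}
For commuting elements $g,h\in G$ we define
$$f(g,h;\tau)=\varphi_{t_g/N,\;t_h/N}(\tau).$$
By \eqref{shift-Eqn}, this does not depend on the integers chosen to represent $t_g,t_h\in\ZZ/N^2$. Let $\chi$ be the linear character $e(x/N)$ of $G$, so that $c_1(\chi)=\pm y$.

\begin{Prop}\label{Norton-Prop}
The family $f$ is a positive Norton system. Its McKay--Thompson series is
$$F=q^{-1}+(70+\chi^2+\chi^{-2})+O(q),$$
and $\dim F=J+72$.
\end{Prop}

\begin{proof}
Condition (a) follows from \eqref{modular-Eqn}, since $t$ is additive on $\langle g,h\rangle$.

By \eqref{conj-Eqn} and \eqref{shift-Eqn}, conjugating the pair $(g,h)$ by $s$ multiplies $f$ by
$$e\Bigl(\frac2N\bigl(x(g)\omega(h,s)-x(h)\omega(g,s)\bigr)\Bigr).$$
The expression in parentheses is an alternating bilinear function of $(u_g,u_h)$. It vanishes by Lemma \ref{commute-Lem}. This proves (c).

For (b), fix $g$ and an integer representing $t_g$. The coefficients of $1/\Delta$ are nonnegative integers. So by \eqref{expansion-Eqn}, each Fourier coefficient of $f(g,h;\tau)$ is a finite sum of functions
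$$\psi_r(h)=e\bigl(t_h(rN+t_g)/N^2\bigr),\qquad r\in\ZZ.$$
For $h,k\in C_G(g)$ we have
$$\frac{\psi_r(hk)}{\psi_r(h)\psi_r(k)}=e\bigl(x(g)\omega(h,k)/N\bigr).$$
In \eqref{triple-Eqn}, the left-hand side and the last two terms vanish, because $g$ commutes with $h$ and with $k$. Hence $x(g)\omega(h,k)=0$, and $\psi_r$ is a linear character of $C_G(g)$.

Finally, take $g=1$, so that $\psi_r=\chi^r$. The constant term receives $24$ from $v=0$. It receives $\chi^{\pm2}$ from $v=\pm\rho$, and $1$ from each of the other $46$ roots.
\end{proof}

\subsection{A twisted lift}
\begin{Prop}\label{lift-Prop}
The series $F$ is $y^2$-elliptic. Its restriction to a subgroup $H$ is elliptic if $y^2|_H=0$.
\end{Prop}

\begin{proof}
Let $\mathsf L$ be the tautological line bundle on $BS^1$, with Chern class $z$. Let $\xi_0=-(\mathsf L\oplus\mathsf L^{-1})$, a virtual spin bundle with $\hp(\xi_0)=-z^2$. Substituting $\mathsf L$ for the exponential of the elliptic variable in $\varphi$ gives a series $\Phi\in R(S^1)\lq$, and $F=\chi^*\Phi$. We claim that $\Phi\cdot\Theta(\xi_0)$ comes from $\mT^{-4}((BS^1)^{\xi_0})$.

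The spectrum $\mT$ is even, so it has a complex orientation $s\in\mT^2(BS^1)$. Let $\iota_\mT$ be the resulting Thom class of $\xi_0$. Since $\ev(s)$ orients $\mK$, we can write
$$\Phi\cdot\Theta(\xi_0)=\ev(\iota_\mT)\sum_{i\geq0}g_i\ev(s)^i,\qquad g_i\in\ZZ\lq_{(p)}.$$
By \eqref{Thom-Eqn}, the Chern character of the left-hand side is
$$\iota_{\xi_0}\cdot z^2\,\varphi(\tau,z/2\pi i)/\sigma(z)^2.$$
The quotient $\varphi/\sigma^2$ is a meromorphic Jacobi form of weight $2$ and index $0$. Hence the coefficient of $z^i$ in this expression lies in $M_i\otimes\QQ$.

The families $\iota_{\xi_0}z^i$ and $\iota_\mT s^i$ are related by an invertible, homogeneous, triangular substitution over $\pi_*\mT\otimes\QQ$. It follows that $g_i\in M_i\otimes\QQ$. Since $g_i$ has $p$-integral coefficients, it lies in $M_i$. This proves the claim.

Now pull back along $\chi$. If $Y$ and $\xi$ are as in Definition \ref{elliptic-Def} with $\alpha=y^2$, then $\hp(\xi-\chi^*\xi_0)=0$. Multiplying by a string Thom class of $\xi-\chi^*\xi_0$ gives the required lift of $F\cdot\Theta(\xi)$. If $y^2|_H=0$, the same argument applies to $BH$ with $\xi=0$.
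\end{proof}

\subsection{The Freed--Quinn bundle of $y^2$}
\begin{Prop}\label{FQ-Prop}
The class $y^2$ is represented by an $\mathbb R/\ZZ$-valued $3$-cocycle $\gamma$ for which $\mL^\gamma$ and the associated central extensions of all centralizers are trivial at the level of cocycles. In particular, Norton systems twisted by $\gamma$ are the same as untwisted ones.
\end{Prop}

\begin{proof}
On $G$ we have $y=-[\omega]$ modulo $N$, so $y^2=-\delta(x[\omega])$. Permuting the arguments of a multilinear cocycle multiplies its class by the sign of the permutation. Hence \eqref{triple-Eqn} represents $3x[\omega]$. We take $\gamma=-\frac13\,x\wedge\omega$, with values in $A\subset\mathbb R/\ZZ$.

We recall how the twisting data are computed from $\gamma$ \cite{FQ,Willerton}. The line at $(g,h)$ is trivialized by the $2$-cycle $[g|h]-[h|g]$. Conjugation by $s$ acts by evaluating $\gamma$ on a prism, and the entries of each of its simplices are $s$, a conjugate of $g$ and a conjugate of $h$. An element of $\SL$ acts by evaluating $\gamma$ on a $3$-chain of $\langle g,h\rangle$. The central extension of $C_G(g)$ has the cocycle
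$$(h,k)\mapsto\gamma(g,h,k)-\gamma(h,g,k)+\gamma(h,k,g).$$
In each of these values of $\gamma$, two arguments have commuting conjugates. So all of them vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-Thm}]
Take the system $f$ of Proposition \ref{Norton-Prop}. We have
$$\CT(\ch_2F)=\ch_2(\chi^2+\chi^{-2})=4y^2,\qquad\CT\bigl(E_2(J+72)\bigr)=48.$$
If $kF$ is $\alpha$-elliptic, then \eqref{congruence-Eqn} with $\phi=1$ reads
$$48k\,y^2=48k\,\alpha.$$
For $\alpha=0$, this and Proposition \ref{order-Prop} give (1). For $k=1$ it gives $\alpha=y^2$, because $H^4(BG;\ZZ)$ is a $p$-group. Together with Propositions \ref{order-Prop}, \ref{lift-Prop} and \ref{FQ-Prop}, this proves (3). Part (2) follows from Propositions \ref{order-Prop} and \ref{lift-Prop}.
\end{proof}

\begin{Cor}\label{J-Cor}
For this group $G$, the family $f(g,h;\tau)=J(\tau)$ is a positive Norton system twisted by $y^2$. It has the genus zero property, and its McKay--Thompson series is replicable. Nevertheless, this series is not $y^2$-elliptic.
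\end{Cor}

\begin{proof}
The first two sentences follow from Proposition \ref{FQ-Prop} and the classical properties of $J$. The last follows from Corollary \ref{normalized-Cor}, since $y^2\neq0$.
\end{proof}

\begin{Rem}
The obstruction is an eigenvector of the Hecke operators of \cite{Ganter}. On McKay--Thompson series these are given by
$$nT_nF=\sum_{ad=n}\ \sum_{0\leq b<d}(\psi^aF)\Bigl(\frac{a\tau+b}d\Bigr).$$
Since $\ch_2\psi^a=a^2\ch_2$, we obtain $\CT(\ch_2(nT_nF))=n\sigma_1(n)\CT(\ch_2F)$, where $\sigma_1$ is the divisor sum. So for the series of Theorem \ref{main-Thm}, $nT_nF$ is not elliptic unless $N$ divides $n\sigma_1(n)$.
\end{Rem}

\section{The Witten genus}\label{Witten-Sec}

\subsection{Manifolds with nontrivial anomaly}
Let $G$ be any finite group. Let $X$ be a closed spin manifold of dimension $2w$, with a smooth action of $G$ lifted to the spin structure. Its equivariant Witten genus is the $G$-index
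$$\Phi_G(X)=\operatorname{ind}_G\Bigl(D\otimes\bigotimes_{n\geq1}\operatorname{Sym}_{q^n}(T_\CC X-\CC^{2w})\Bigr)\in R(G)[\![q]\!],$$
where $D$ is the Dirac operator. We put $\Phi(X)=\dim\Phi_G(X)$. As in Ando's conjecture \cite{Ganter}, assume that the equivariant class $(\hp)_G(X)$ is the pull-back of a class $\alpha\in H^4(BG;\ZZ)$.

\begin{Thm}\label{Witten-Thm}
Let $p\geq5$. If the $p$-part of $\alpha$ does not lie in $\ch_2R(G)\otimes\Zp$, then $\Phi(X)$ is divisible by the Hasse invariant modulo $p$. If $\Phi(X)$ is not divisible by the Hasse invariant modulo $p$, then the $p$-part of $\alpha$ is determined by the series $\Phi_G(X)$.
\end{Thm}

\begin{proof}
By Theorem \ref{congruence-Thm}, it is enough to show that $\Phi_G(X)$ is $(-\alpha)$-elliptic of weight $w$. Let $Y$ be a finite complex over $BG$, and let $\xi$ be a virtual spin bundle of rank $2r$ on $Y$ with $\hp(\xi)=\alpha|_Y$. Let $\pi\colon P\to Y$ be the associated bundle with fibre $X$, and let $T$ be its vertical tangent bundle.

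Then $\hp(\pi^*\xi-T)=0$, so $\pi^*\xi-T$ has a string Thom class. Pull this class back along the Pontrjagin--Thom map $Y^\xi\to P^{\pi^*\xi-T}$. The result lies in $\mT^{2r-2w}(Y^\xi)$. By multiplicativity of $\Theta$ and the index theorem for families, its image under $\ev$ is $\Phi_G(X)\cdot\Theta(\xi)$.
\end{proof}

\begin{Exa}
Let $G=(\ZZ/p)^3$ and $\alpha=\delta(x_1x_2x_3)$. All representations of $G$ are sums of linear characters, so $\ch_2R(G)$ consists of quadratic polynomials in the $y_i$. The reduction of $\alpha$ modulo $p$ is nonzero and linear in the $y_i$. Hence the Witten genus of any $G$-manifold with this anomaly vanishes at all supersingular curves in characteristic $p$.
\end{Exa}

\subsection{Remarks on conformal field theory}
This subsection is interpretation and is not used above. Up to phases, the functions $f(g,h;\tau)$ are the twisted torus partition functions of the lattice vertex operator algebra $V_L$. Here $G$ acts through $\chi$ on the circle generated by $\rho$. This action has anomaly $y^2$. By Proposition \ref{Norton-Prop}, the phases can be chosen so that no partition function on the torus reveals the anomaly. Elliptic cohomology still detects it, through the Chern classes of the untwisted sector.

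The equivariant form of the Segal--Stolz--Teichner conjecture predicts that the graded character of a holomorphic vertex operator algebra with finite symmetry group is elliptic for its own anomaly. For the trivial group this amounts to the divisibility by $2$ and $3$ studied by Lin and Pei \cite{LP}. Theorem \ref{congruence-Thm} gives a prediction at each of the remaining primes.

\begin{Que}
Does \eqref{congruence-Eqn} hold for every finite group of automorphisms of a holomorphic vertex operator algebra whose central charge is divisible by $24$? By Theorem \ref{main-Thm}, a proof has to use more than the modularity and positivity of the twisted trace functions.
\end{Que}

\begin{Que}
The example in Corollary \ref{J-Cor} is twisted. Is there an untwisted Norton system with the genus zero property whose McKay--Thompson series fails to be elliptic at a prime $p\geq5$?
\end{Que}

\end{document}
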